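\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Residual entropy and reentrant unfolding of the interacting self-avoiding walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Reentrant unfolding of the interacting self-avoiding walk}
\institute{}

\abstract{
We consider the self-avoiding walk with nearest-neighbor attraction on the lattice $\mathbb Z^d$, pulled by a force. For a force along an axis we prove, in every dimension $d\geq2$, that the unfolding is reentrant in the thermodynamic limit. The free energy, the extension and the entropy are determined exactly in a scaling window around the zero-temperature transition. For $d\geq3$ the initial slope of the boundary line equals the residual entropy of the globule minus $\ln\nu$, where $\nu$ is the number of largest components of the force. In two dimensions the globule competes with strips of all widths. We obtain a variational formula for the slope and show that all strips are suppressed by an entropy cost which is uniform in the width. Along a main diagonal the globule opens below the zero-temperature threshold, although its residual entropy is positive.
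}

\begin{document}

\maketitle

\section{Introduction}
A polymer in a poor solvent forms a dense globule, which can be opened by pulling at its ends. In single-molecule experiments this shows up as a plateau in the force-extension curve \cite{baumann,haupt}. One might expect that heating always lowers the force which is needed. Several models predict the opposite at low temperatures. At a suitable fixed force the globule is then destroyed by cooling as well as by heating. This is known as reentrance.

The theory of the unfolding goes back to \cite{halperin}. Its standard lattice model is the interacting self-avoiding walk (ISAW). Reentrance was suggested by a mean-field analysis \cite{geissler}. For the ISAW on the square lattice it was found with numerical transfer matrices \cite{marenduzzo}, exact enumerations \cite{giri,kumar} and simulations \cite{krawczyk}. The accepted explanation compares the free energies of two trial states, a globule and a rod \cite{marenduzzo,giri}. It predicts that the initial slope of the boundary line is the entropy per monomer of the globule. This comparison leaves out all other conformations. In two dimensions these include strips of every width, which all have the same energy at the transition \cite{marenduzzo}. We are not aware of a proof of reentrance for the ISAW in any dimension.

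Exact results are available for other models. Reentrance occurs in solvable models of DNA unzipping \cite{dna} and of polymer crystallization under tension \cite{samanta}. It has been established for a self-avoiding walk without self-attraction which is pulled off a surface, when $d\geq3$ \cite{rensburg}. There is also a rigorous theory of pulled self-attracting walks without excluded volume \cite{ioffe}. The partially directed walk has both attraction and excluded volume, but its reentrance disappears for infinite chains \cite{direction}.

Van der Straeten and Naudts \cite{source} solved a one-dimensional random walk with an energy for each reversal of direction. They found a reentrant boundary line which persists for infinite chains, and traced it to residual entropy. Their model contains neither contacts between distant monomers nor excluded volume. The aim of this letter is to prove the same conclusion for the ISAW itself, in every dimension $d\geq2$, and to calculate the slope. The proofs are collected in the appendix.

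\section{Self-avoiding walk with attraction}
A conformation is a self-avoiding walk with $n$ sites on $\mathbb Z^d$, from the origin to a free end point $y$. The number of neighboring pairs of its sites which are not consecutive along the walk is $m$. The force is $Fu$, with $u$ a fixed vector. By symmetry we may take
\[
u_1=\dots=u_\nu=1,\qquad 0\leq u_i\leq\theta<1\quad(i>\nu).
\]
A force along an axis has $\nu=1$, and a force along a main diagonal has $\nu=d$. The extension is $x=u\cdot y$, so that $|x|<n$. The Hamiltonian is $H=-m-Fx$. Averages are taken with the weight $e^{-H/T}$.

Let $A$ be the set of sites of the walk, and $\partial A$ the set of lattice edges with exactly one end in $A$. Counting the edges at each site gives $2dn=2(n-1+m)+|\partial A|$. We write
\begin{equation}\label{window}
F=d-1+cT,\qquad D=\tfrac12|\partial A|-(d-1)x .
\end{equation}
After removal of the constant factor $e^{[(d-1)n+1]/T}$, the partition function becomes
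\begin{equation}\label{Z}
Z=\sum_{\rm walks}e^{cx-D/T}.
\end{equation}
The quantity $D$ is always positive, see (\ref{D}) below. It is $o(n)$ both for a filled cube and for a rod. Hence the parameter $c$ resolves the neighborhood of the zero-temperature transition at $F=d-1$.

Two kinds of entropy enter the results. A \emph{packing} of a box $\Lambda$ is a set of edges, each with at least one end in $\Lambda$, which contains no cycle and has exactly two edges at every site of $\Lambda$. This is what one sees in a window inside a dense globule. Similar configurations were used in \cite{bgj,beaton}. With $N(\Lambda)$ the number of packings and $\Lambda_k$ a cube of $k^d$ sites, put
\begin{equation}\label{s}
s_d=\lim_{k\to\infty}k^{-d}\ln N(\Lambda_k).
\end{equation}
A \emph{strip} is a packing of a planar rectangle with $w$ rows and $L$ columns, such that no edge leaves through the top or the bottom and an odd number of edges leave on the left. With $R_w(L)$ the number of strips, put
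\begin{equation}\label{ell}
\ell_w=\lim_{L\to\infty}L^{-1}\ln R_w(L).
\end{equation}
The only strips of widths $1$ and $2$ are the rod and the two zigzags. Hence $\ell_1=\ell_2=0$.

In the appendix we show that these limits exist, and that
\begin{equation}\label{sbounds}
G/\pi\leq s_d<\ln d,
\end{equation}
where $G$ is Catalan's constant and $G/\pi=0.2915\ldots$. The key estimate in two dimensions is
\begin{equation}\label{strip}
\ell_w\leq(w-1)s_2+\ln p\qquad\text{for all }w.
\end{equation}
Here $p$ is the real root of $p^3=p+1$, and $\ln p=0.2811\ldots$. This is less than $G/\pi$. Therefore a strip loses at least a fixed amount of entropy per column with respect to the globule, however wide it is.

\section{Thermodynamics}
We keep $c$ fixed and take the limit
\begin{equation}\label{limit}
T\to0,\qquad n\to\infty,\qquad Tn^{1/d}\to\infty .
\end{equation}
There is no upper restriction on $n$. In particular, one may take the thermodynamic limit first, as an upper or a lower limit, and let $T\to0$ afterwards.

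Our main result is the following. \emph{In the limit (\ref{limit}), $n^{-1}\ln Z$ converges to a function $\Phi(c)$. For $d\geq3$ and every direction of the force,}
\begin{equation}\label{phi3}
\Phi(c)=\max\{s_d,\ c+\ln\nu\}.
\end{equation}
\emph{For $d=2$ and every direction other than a diagonal,}
\begin{equation}\label{phi2}
\Phi(c)=\max\Big\{s_2,\ \sup_{w\geq1}\frac{c+\ell_w}{w}\Big\}.
\end{equation}

The observables follow by convexity. The function $\ln Z$ is convex in $c$, with derivative $\langle x\rangle$. Hence all limit points of $\langle x\rangle/n$ lie between the left and the right derivative of $\Phi$. It is also convex in $1/T$, which gives
\[
0\leq\langle D\rangle/2T\leq\ln Z(2T,c)-\ln Z(T,c)=o(n).
\]
The entropy is $S=\ln Z-c\langle x\rangle+\langle D\rangle/T$, and the number of contacts is $m=(d-1)(n-x)+1-D$. Wherever $\Phi$ is differentiable one therefore has
\begin{equation}\label{obs}
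\begin{gathered}
\langle x\rangle/n\to\Phi',\qquad S/n\to\Phi-c\,\Phi',\\
\langle m\rangle/n\to(d-1)(1-\Phi').
\end{gathered}
\end{equation}

There are two thresholds $a\leq b$ such that $\Phi=s_d$ precisely for $c\leq a$, and $\Phi=c+\ln\nu$ precisely for $c\geq b$. For $c<a$ the chain is a globule. Per monomer, its extension vanishes, its number of contacts is maximal and its entropy is $s_d$. So $s_d$ is the residual entropy. For $c>b$ the chain is fully stretched. For $d\geq3$ one reads off
\begin{equation}\label{ab3}
a=b=s_d-\ln\nu ,
\end{equation}
and the force-extension relation tends to a single step from $0$ to $1$. For $d=2$,
\begin{equation}\label{ab2}
\begin{gathered}
a=\inf_{w\geq1}(ws_2-\ell_w),\\
b=\max\Big\{s_2,\ \sup_{w\geq2}\frac{\ell_w}{w-1}\Big\}.
\end{gathered}
\end{equation}
From (\ref{sbounds}), (\ref{strip}) and $\ell_1=\ell_2=0$ we obtain
\begin{equation}\label{abbounds}
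0.01<s_2-\ln p\leq a\leq s_2\leq b\leq s_2+\tfrac12\ln p .
\end{equation}
The term $w=2$ never attains the maximum in (\ref{phi2}). Hence the extension per monomer jumps at $c=b$ from at most $1/3$ to $1$.

As in \cite{source,giri}, we locate the boundary line at the sudden rise of the extension. To be definite, let $F_b(T)$ be the unique force at which $\langle x\rangle=n/2$. Then, in the limit (\ref{limit}),
\begin{equation}\label{line}
F_b(T)=d-1+bT+o(T).
\end{equation}
If $1/2$ is replaced by any other fraction between $0$ and $1$, the force lies between $d-1+aT$ and $d-1+bT$, up to $o(T)$. For $\nu=1$ we have $a>0$ in all dimensions, so that all these lines have a positive slope.

Reentrance at constant force can now be stated precisely. \emph{Suppose that $a>0$. There are constants $\gamma>0$ and $T_3$ with the following property. Given $\varepsilon>0$, every fixed force $F$ which exceeds $d-1$ by a sufficiently small amount admits temperatures $T_1<T_2<T_3$ such that, for all large $n$,}
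\begin{equation}\label{reent}
\begin{array}{ll}
T=T_1: & \langle x\rangle>(1-\varepsilon)n,\quad \langle m\rangle<\varepsilon n,\\[2pt]
T=T_2: & |\langle x\rangle|<\varepsilon n,\quad \langle m\rangle>(d-1-\varepsilon)n,\\[2pt]
T\geq T_3: & \langle m\rangle<(d-1-\gamma)n .
\end{array}
\end{equation}
The first two lines follow from (\ref{obs}) by choosing $T_1$ and $T_2$ such that $c=2b$ and $c=a/2$, respectively. The third is derived in the appendix. On heating, the stretched chain thus folds into a compact globule, which loosens again at high temperature.

For a force along a main diagonal the situation is reversed. If $c>s_d-\ln d$, then $\langle x\rangle/n$ stays bounded away from zero in the limit (\ref{limit}). For $d\geq3$ this is contained in (\ref{ab3}), and the appendix covers $d=2$ as well. By (\ref{sbounds}), this range includes negative $c$. So the globule opens already at forces below $d-1$.

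\section{Discussion}
We have calculated the free energy of the pulled ISAW near its zero-temperature transition, with all conformations taken into account. For a force with a single largest component, the unfolding is reentrant for infinite chains in every dimension $d\geq2$.

The model of \cite{source} gives $F=1+\frac12T\ln2+\dots$ in reduced units. There the residual entropy is concentrated on the boundary line, while both neighboring phases have almost none. In the ISAW the globule itself carries the entropy. Formula (\ref{ab3}) shows that its presence is not sufficient for a positive slope. It has to exceed the entropy $\ln\nu$ of the stretched chain. The influence of the pulling direction has been studied before for partially directed walks \cite{direction} and for adsorbed walks \cite{angle}.

For the square lattice, the two-state argument gives $F=1-n^{-1/2}+S_cT$, with $S_c$ the entropy per monomer of the globule \cite{marenduzzo,giri}. The surface term is $o(T)$ in the limit (\ref{limit}). For $d\geq3$, equations (\ref{ab3}) and (\ref{line}) prove the corresponding formula. For $d=2$, equation (\ref{ab2}) shows that it is exact if and only if $\ell_w\leq(w-1)s_2$ for all $w$. We have not proved this sharper inequality. If it fails, intermediate plateaus survive in the thermodynamic limit, within the interval (\ref{abbounds}).

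The closest result to (\ref{strip}) that we know of is in \cite{endpoint}. There, reflected strips are stacked to show that the growth rate at width $w$ is smaller than the $w$-th power of the bulk growth rate. To obtain $a>0$ one needs a margin which is uniform in $w$. We get it by letting neighboring strips share a row.

The entropy (\ref{s}) is defined with free boundary conditions, in line with the analysis of the third law in \cite{aizenman}. It is at least the entropy of Hamiltonian circuits in a cube, and we do not need the two to be equal. If one accepts the numerical estimate $\ln1.4728$ for the latter in two dimensions \cite{jacobsen}, the lower bound on $a$ becomes about $0.1$.

The results are asymptotic as $T\to0$. They do not show that the free energy is singular on the boundary line at fixed $T>0$. For the same reason they do not decide the order of the transition, which was studied numerically in \cite{grassberger,marenduzzo}. At high temperature we only prove the loss of contacts stated in (\ref{reent}).

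In conclusion, the reentrance seen in enumerations of short self-avoiding walks is not a finite-size effect. The prediction of \cite{source} remains valid when attraction and excluded volume are both included.

\section{Appendix}

\subsection{Bounds on the entropy}
The restriction of a packing to a smaller box is a packing. Tile a large box with copies of $\Lambda_k$, and allow $4^d$ choices of edges at each remaining site. This shows that the limit (\ref{s}) exists, and that
\begin{equation}\label{box}
\ln N(\Lambda)\leq(s_d+o(1))|\Lambda|
\end{equation}
when all sides of $\Lambda$ diverge. In a strip all degrees are even, so the number of edges between any two adjacent columns is odd. Hence $R_w(L)$ is submultiplicative. The vertical zigzag gives $R_w(L)\geq1$, so the limit (\ref{ell}) exists.

The outline of a spanning tree of the $k\times k$ grid is a Hamiltonian circuit of the $2k\times2k$ grid, and it determines the tree \cite{kasteleyn}. It becomes a packing when one edge at a corner is replaced by two outgoing edges. The number of spanning trees is $\exp[(4G/\pi+o(1))k^2]$ \cite{kasteleyn,wu}. Hence $s_2\geq G/\pi$. Stacking planar packings gives $s_d\geq s_2$.

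A planar packing defines a two-coloring of the plaquettes that touch the box, in which the color changes across the edges of the packing. The four plaquettes around a site have $12$ possible colorings. Dividing the plaquettes into such blocks gives $s_2\leq\frac14\ln12<\ln2$.

For $d\geq3$, orient the paths of a packing of $\Lambda_k$ and fix the edges by which they enter and leave. There are $e^{O(k^{d-1})}$ choices for these edges. The packing is then determined by a bijection between two given sets of sites, which maps each site to a neighbor. By Br\`egman's theorem \cite{bregman}, a bipartite graph with degrees $r_i$ on one side has at most $\prod_i(r_i!)^{1/r_i}$ perfect matchings. Hence $e^{2ds_d}\leq(2d)!$. Finally, $(2d)!<d^{2d}$ follows by induction from $720<729$. This proves (\ref{sbounds}).

\subsection{Strips that share a row}
We prove (\ref{strip}), which is trivial for $w=1$. Let $w\geq2$. A \emph{gap} of a strip is a missing horizontal edge $(j,j+1)$, with $1\leq j<L$, in its top or bottom row. A site in such a row has at most one vertical edge. Hence two gaps are never consecutive.

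Extend the set of gap positions of a row, by a fixed rule, to a maximal subset of $\{1,\dots,L-1\}$ without consecutive elements. Call this subset the class of the row. Successive elements of a class differ by $2$ or $3$. The number of classes is therefore $q_L=O(p^L)$.

Let $Q_{MM'}$ be the number of strips with bottom class $M$ and top class $M'$. The entries of the matrix $Q$ add up to $R_w(L)$, so its spectral norm is at least $R_w(L)/q_L$. Consider sequences of $2r$ strips, with every second one turned upside down, in which facing rows have the same class. Their number is at least
\begin{equation}\label{trace}
{\rm tr}\,(QQ^{\sf T})^r\geq(R_w(L)/q_L)^{2r}.
\end{equation}
Shift every second strip one column to the right. A class is disjoint from its own shift, so facing rows now have no gap in common. Identify each pair of facing rows. In such a shared row, keep a horizontal edge only if both strips contain it. Keep all other edges. Finally, retain only the edges which touch the columns $3,\dots,L-1$. These columns form a rectangle $\Lambda$ with $2r(w-1)+1$ rows.

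We claim that the result is a packing of $\Lambda$. At a site of a shared row, each of the two strips supplies as many vertical edges as it has gaps at that site. The gaps are distinct, and each removes one horizontal edge. So the degree is two.

To exclude cycles, color a plaquette of a strip black if an odd number of horizontal edges of that strip lie straight below it, and white otherwise. Since all degrees are even, neighboring plaquettes of a strip have the same color unless one of its edges separates them. A plaquette which borders on the top row is black exactly if its upper side is a gap. A plaquette which borders on the bottom row is white exactly if its lower side is a gap.

A strip has no cycle, so from each of its plaquettes one can leave the strip without crossing an edge. Starting from a black plaquette, one leaves $\Lambda$ sideways or arrives at a gap in the top row. This edge is absent after the gluing. It is not a gap of the next strip, so that one enters a black plaquette again. By repetition one leaves $\Lambda$. In the same way, a white plaquette is connected to the outside sideways or downwards. No plaquette is enclosed, which proves the claim.

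Each strip can be recovered from this packing, together with its own edges at its three columns outside $\Lambda$. Indeed, only horizontal edges in shared rows have been erased. These follow, from left to right, from the vertical edges and the degree condition. There are at most $6^{3w}$ possibilities for the three columns. With (\ref{trace}) we get
\[
N(\Lambda)\geq\big(6^{-3w}R_w(L)/q_L\big)^{2r}.
\]
Take logarithms, divide by $2rL$, and let $r,L\to\infty$. By (\ref{box}), $(w-1)s_2\geq\ell_w-\ln p$. This is (\ref{strip}).

\subsection{Lower bound on $Z$}
The $\nu^{n-1}$ walks with steps $e_1,\dots,e_\nu$ have $x=n-1$ and $D=d$. In the limit (\ref{limit}) they give
\begin{equation}\label{directed}
n^{-1}\ln Z\geq c+\ln\nu-o(1).
\end{equation}

For the other terms we complete packings to walks. Take a face of the box. Let $P$ be a path which snakes through the layer of sites just outside this face, from one corner to another. Let $P'$ be its translate by one more unit outward. The edges leaving through the face end at distinct sites $z_1,\dots,z_h$, numbered along $P$. Add the arcs of $P$ from $z_1$ to $z_2$, from $z_3$ to $z_4$, and so on, and add all of $P'$. If $h$ is odd, add also the arc from $z_h$ to the last site of $P$, and the edge from there to the last site of $P'$. Do this for all faces of a cube, or for the left and right faces of a strip.

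All sites in use now have degree two, except one end of $P'$ for odd $h$ and both ends for even $h$. In particular, no $P'$ lies on a cycle. Every cycle that has been formed contains one of the paired arcs, and thus an edge of some $P$. Choose one such edge per cycle. Remove it together with its translate in $P'$, and insert the other two sides of the plaquette between them. This splices the cycle into a path. The chosen edges have no site in common, so these moves do not interfere. Only paths remain, and they contain the original packing.

For a strip with $w\geq2$, $h$ is odd on both sides. The result is a single path from left to right. Take $L=\lfloor n/w\rfloor-4$ and add a straight tail to reach $n$ sites. Then $x=L+O(w)$ and $D=O(w)$. The walk and the position of the box determine the strip, and there are at most $n$ positions. Hence $n^{-1}\ln Z\geq(c+\ell_w)/w-o(1)$.

For a cube $\Lambda_k$ with $d\geq3$ and $k\geq3$, at most $2d$ paths remain. Their ends lie above corners of the faces. Consider from each end the outward ray normal to its face. For $t\geq3$, the shell of sites at maximum-norm distance $t$ from the cube meets each ray in one site. The $3^{d-1}-1$ sites around it in the shell form a connected set and lie on no ray. Hence any two rays can be linked within the shell while avoiding all other rays. Using one shell per link, we join the paths into a single one, within distance $2d+1$ of the cube.

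For a square, let $P$ and $P'$ instead be the two rings of sites around it. Now $h$ is even. Each edge of $P$ has an outward translate in $P'$, and the same moves give a single circuit. Open it at a corner of $P'$.

In both cases take $k=\lfloor n^{1/d}\rfloor-4d-2$, and add an outward tail to reach $n$ sites. Only $O(k^{d-1})$ sites lie outside the cube, so $|x|$ and $D$ are $O(k^{d-1})$. Again a walk arises from at most $n$ packings. Since $Tn^{1/d}\to\infty$, we obtain $n^{-1}\ln Z\geq s_d-o(1)$. This completes the lower bounds in (\ref{phi3}) and (\ref{phi2}).

\subsection{Counting the compact part}
Suppose that in a walk we select a set $B\subset A$ with $|\partial B|\leq\eta n$, and two sets of at most $\eta n$ marked sites of $A$. The \emph{record} consists of $B$, the edges of the walk which touch $B$, and the marked sets. We claim that for each $\varepsilon>0$ there is an $\eta>0$ such that, for large $n$, the number of records with a given value of $|B|$ is at most
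\begin{equation}\label{record}
\exp(s_d|B|+\varepsilon n).
\end{equation}

Tile the lattice with copies of $\Lambda_k$. Any $k$ consecutive monomers meet at most $2^d$ tiles. The visited tiles thus form a connected family of at most $2^d\lceil n/k\rceil$ tiles which contains the origin. There are $e^{O(n/k)}$ such families. Fix $k$ so large that this number is below $e^{\varepsilon n/4}$, and that $\ln N(\Lambda_k)\leq(s_d+\varepsilon/4)k^d$.

The finite set $B$ is determined by $\partial B$. Given the tiles, $\partial B$ and the marked sets each consist of at most $\eta n$ out of $O(k^{d-1}n)$ candidates. For small $\eta$ they can be chosen, along with $y$, in at most $e^{\varepsilon n/4}$ ways. Each tile which lies in $B$ and contains no end of the walk carries a packing. These tiles contribute at most $e^{(s_d+\varepsilon/4)|B|}$. Every other tile which meets $B$ contains an edge of $\partial B$ or an end of the walk. This leaves at most $k^d(\eta n+2)$ sites of $B$, with $4^d$ choices each. For small $\eta$ that is at most $e^{\varepsilon n/4}$, and (\ref{record}) follows.

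In particular, with $B=A$, at most $e^{(s_d+\varepsilon)n}$ walks have $|\partial A|\leq\eta n$.

\subsection{Walks of low energy}
A \emph{$j$-segment} is a maximal run of consecutive sites of $A$ along the direction $e_j$. The total number of segments is $|\partial A|/2$. Write $|y|=\sum_i|y_i|$. We treat each of the $2^d$ sign patterns of $y$ separately, and reflect the axes so that all $y_i\geq0$. The numbers $x$ and $D$ keep their original values.

The \emph{level} of the $j$-segment through a site $v$ is $\sum_{i\neq j}v_i$. Along the walk this sum passes through all integers from $0$ to $|y|-y_j$. So the number of $j$-segments is $|y|-y_j+E_j$, with $E_j\geq1$. With $E=\sum_jE_j$ we find
\begin{equation}\label{D}
\begin{gathered}
D=E+(d-1)(|y|-x),\\
|y|-x\geq(1-\theta)\sum_{i>\nu}y_i\geq0 .
\end{gathered}
\end{equation}
Thus $D\geq d$, and each of $E$, $|y|-x$ and $\sum_{i>\nu}y_i$ is $O(D)$. From here on, implied constants depend only on $d$, $\theta$ and $c$.

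For fixed $\delta>0$, the walks with $D>\delta n$ contribute at most $(2d)^ne^{|c|n-\delta n/T}$ to $Z$. This is negligible as $T\to0$. To finish the proof of (\ref{phi3}) and (\ref{phi2}), it suffices to find for each $\varepsilon>0$ a $\delta>0$ such that, for large $n$,
\begin{equation}\label{goal}
\sum_{D\leq\delta n}e^{cx}\leq e^{(\Phi(c)+O(\varepsilon))n}.
\end{equation}

\subsection{Upper bound for $d\geq3$}
Call the neighbors $v+e_i$ of a site $v$ forward, and the neighbors $v-e_i$ backward. Let $B$ be the set of sites of $A$ which have two forward neighbors or two backward neighbors in $A$. We first show that $|\partial B|=O(D)$.

Call a $j$-segment \emph{suspect} if its own level or an adjacent level carries at least two $j$-segments. There are at most $E_j$ levels with two or more $j$-segments, and they carry at most $2E_j$ of them. Hence at most $4E$ segments are suspect. Their end sites, at most $8E$ in number, are called \emph{exceptional}.

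Let $v\in B$ be non-exceptional. Suppose that $v+e_i$ and $v+e_l$ are in $A$, with $i\neq l$; the backward case is symmetric. For $j\neq i,l$, these two sites lie on distinct $j$-segments of the same level. So the $j$-segment through $v$ is suspect, and therefore $v\pm e_j\in A$. Such a $j$ exists because $d\geq3$. Repeating the argument with the pairs $(j,l)$ and $(i,j)$ shows that all $2d$ neighbors of $v$ are in $A$.

Now take any neighbor of $v$, say $z=v+e_i$, and indices $j,l$ such that $i,j,l$ are distinct. The $j$-segment through $z$ is suspect, since the one through $v+e_l$ has the same level. If $z$ is not exceptional, then $z-e_j\in A$. Also $z-e_i\in A$, so that $z\in B$. Consequently every edge of $\partial B$ has an exceptional end, and $|\partial B|\leq16dE$.

Let $n'=n-|B|$. A site of $A\setminus B$ which is not an end of the walk has exactly one forward and one backward neighbor in $A$. Therefore
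\[
0\leq|\partial A|-(2d-2)n'\leq|\partial B|+2,
\]
which gives $n'=x+O(D)=|y|+O(D)$. Moreover, outside $B$ the walk falls into at most $|\partial B|+1$ pieces. Each piece, read from the appropriate end, makes forward steps only.

Let $n'_j$ be the number of steps along $e_j$ in these pieces. For $v\in A\setminus B$, the site $v+e_j$ is empty, or belongs to $B$, or is joined to $v$ by such a step. There is at most one exception, which involves the two ends of the walk. In the first case $v$ ends a $j$-segment. Hence
\[
n'\leq(|y|-y_j+E_j)+|\partial B|+n'_j+1,
\]
so that $n'_j\geq y_j-O(D)$. Summing over $j\leq\nu$ and using (\ref{D}), we see that only $O(D)$ steps of the pieces have a direction $j>\nu$.

Mark the first sites and the last sites of the pieces, read forward. The walk is determined by its record and by the list of the steps of all pieces, taken in lexicographic order of their first sites. For $D\leq\delta n$ and small $\delta$, the bound (\ref{record}) applies, there are at most $\nu^{n'}e^{\varepsilon n}$ lists, and $cx\leq cn'+\varepsilon n$. The walks with a given $n'$ and a given sign pattern thus contribute at most
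\[
\exp\big[s_d(n-n')+(c+\ln\nu)n'+3\varepsilon n\big].
\]
This implies (\ref{goal}).

\subsection{Upper bound for $d=2$}
Here $\nu=1$. By (\ref{D}), $x=y_1+O(D)$. There are $O(D)$ horizontal segments and $y_1+E_2$ vertical ones. Fix an integer $W$. Call column $j$ \emph{thin} if $0<j<y_1$ and if it contains exactly one vertical segment, of at most $W$ sites. At most $E_2$ columns contain several segments, and at most $n/W$ contain more than $W$ sites. The number of thin columns therefore lies between $y_1-1-E_2-n/W$ and $y_1$. The other columns contain at most $2E_2+1+n/W$ vertical segments.

Group consecutive thin columns which occupy the same rows into maximal rectangles. At the right end of each rectangle a horizontal segment begins or ends, unless the next column is $y_1$. So there are $O(D)$ rectangles. Let $w_i$ be their numbers of rows and $L_i$ their numbers of columns, and let $B$ be the rest of $A$. Then
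\[
|\partial B|=O(WD+n/W),\quad \sum_iL_i=x+O(D+n/W).
\]
On each rectangle the walk induces a strip. Indeed, the rectangle contains no end of the walk, the sites above and below it are empty, and the walk crosses every vertical cut between its ends an odd number of times.

Mark the lower left and the upper right corners of the rectangles. The walk is determined by its record and the strips. By (\ref{ell}) there is a constant $C$, depending on $W$ and $\varepsilon$, such that $R_w(L)\leq Ce^{(\ell_w+\varepsilon)L}$ for $w\leq W$ and all $L$. Choose first $W$ large and then $\delta$ small. For $D\leq\delta n$ the bound (\ref{record}) then applies, and the walks with a given record contribute at most
\[
e^{O(\varepsilon)n}\prod_ie^{(c+\ell_{w_i})L_i}\leq e^{O(\varepsilon)n+\Phi(c)(n-|B|)}.
\]
Here we used $c+\ell_w\leq w\Phi(c)$ and $\sum_iw_iL_i=n-|B|$. Multiplying by (\ref{record}) and using $s_2\leq\Phi(c)$ gives (\ref{goal}).

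\subsection{High temperatures and diagonal forces}
Let $0\leq F\leq d$, so that $|H|\leq2dn$. There are at least $d^{n-1}$ walks. By (\ref{record}), the probability that $|\partial A|\leq\eta n$ is at most
\[
d\,\exp[(s_d+\varepsilon-\ln d+4d/T)n].
\]
By (\ref{sbounds}) we can fix $\varepsilon$ and $T_3$ such that the exponent is negative for $T\geq T_3$. All other walks have $m\leq(d-1-\eta/2)n+1$. This proves the last line of (\ref{reent}), with $\gamma=\eta/3$.

Finally, let $\nu=d$ and $c>s_d-\ln d$. Since $|x|\leq|\partial A|$, the walks with $|\partial A|\leq\eta n$ contribute at most $e^{(s_d+\varepsilon+|c|\eta)n}$ to $Z$. For small $\varepsilon$ and $\eta$ this is exponentially smaller than the lower bound (\ref{directed}). The walks with $D>\eta n/4$ are negligible as well. All remaining walks have $(d-1)x\geq\eta n/4$, by (\ref{window}). Hence $\langle x\rangle/n$ stays bounded away from zero.

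\end{document}
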